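\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Random permutations with cycle weights, without saddle points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ercolani and Ueltschi described the typical cycle length, the number of
cycles, and the finite cycles of weighted random permutations in six regimes
of parameters. We give a short proof of all these limit laws. Their saddle
point analysis is replaced by one application of Jensen's inequality and one
of Chebyshev's. No complex analysis, local limit theorem, or Tauberian
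theorem is used.
\end{abstract}

\maketitle

\noindent{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60C05.}

\tableofcontents

\section{Introduction}

Giving a weight to each cycle of a permutation leads to a model that is used
both in population genetics \cite{Ewe} and for the Bose gas \cite{BU}. Fix
nonnegative parameters $\theta_1,\theta_2,\dots$, and write $R_j(\sigma)$ for
the number of $j$-cycles of a permutation $\sigma$ of $\{1,\dots,n\}$. The
model is
\begin{equation}
\bbP_n(\sigma)=\frac1{n!\,h_n}\prod_{j\ge1}\theta_j^{R_j(\sigma)},
\end{equation}
where $h_n$ makes the total mass equal to 1. We are interested in
\begin{itemize}
\item the length $L_1$ of the cycle through the index 1;
\item the number of cycles, $K=\sum_jR_j$;
\item the counts $R_j$ for fixed $j$.
\end{itemize}
Throughout, $\Rightarrow$ is convergence in law and $a_n\approx b_n$ stands
for $a_n/b_n\to1$. We say that \emph{the finite cycles are Poisson} if
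$R_1,R_2,\dots$ converge jointly in law to independent Poisson variables with
means $\theta_j/j$.

Constant parameters are classical \cite{ABT}. Convergent and decaying ones
were treated in \cite{BG,Lugo,BUV}. Ercolani and Ueltschi \cite{EU} added the
diverging ones and obtained the classification in Table \ref{table}, which is
their main result. Its hardest part is the second and third rows. They derive
these, for particular sequences $(\theta_j)$, from a uniform steepest descent
analysis. More precise results exist in these two regimes: limit shapes with
Gaussian fluctuations \cite{EG}, a central limit theorem for $K$ \cite{MNZ}, a
local limit theorem for $L_1$ under regular variation \cite{DM}, and total
variation estimates for the $R_j$ \cite{SZ}. The earlier treatments of $L_1$
and $K$ known to us in these regimes all pass through a sharp estimate of
$h_n$, by a contour integral or a local limit theorem.

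\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\resizebox{\textwidth}{!}{%
\begin{tabular}{lcccc}
Parameters & $L_1$ & $K$ & $R_j$ & Theorem\\
\hline
$\theta_j=\e^{j^\gamma}$, $\gamma>1$
 & $\bbP_n(L_1=n)\to1$ & $K\Rightarrow1$ & $R_j\Rightarrow0$ & \ref{thm A}\\
$\theta_j\approx\e^{j^\gamma}$, $0<\gamma<1$
 & $L_1/(\frac{\log n}{1-\gamma})^{1/\gamma}\Rightarrow1$ & & Poisson
 & \ref{thm B}\\
$\theta_j\approx j^\gamma$, $\gamma>0$
 & $L_1/n^{\frac1{\gamma+1}}\Rightarrow$ Gamma
 & $\bbE_nK\approx\mathrm{const}\cdot n^{\frac\gamma{\gamma+1}}$ & Poisson
 & \ref{thm C}\\
$\theta_j\to\theta>0$
 & $L_1/n\Rightarrow\mathrm{Beta}(1,\theta)$
 & $\bbE_nK\approx\theta\log n$ & Poisson & \ref{thm D}\\
$j^{-\gamma}$, $\gamma>0$, or $\e^{-j^\gamma}$, $0<\gamma<1$
 & $L_1/n\Rightarrow1$ & $K-1\Rightarrow$ Poisson & Poisson & \ref{thm E}\\
$\theta_j=\e^{-j^\gamma}$, $\gamma>1$
 & $L_1/(\frac{\log n}{\gamma-1})^{1/\gamma}\Rightarrow1$ &
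 & $\log\bbE_nR_j\approx j\gamma(\frac{\log n}{\gamma-1})^{1-\frac1\gamma}$
 & \ref{thm F}\\
\hline
\end{tabular}}
\medskip
\caption{The six regimes. Each theorem contains the theorem with the same
number in the arXiv version of \cite{EU}.}
\label{table}
\end{table}

We prove the whole table without such an estimate. The reason this is possible
comes from statistical mechanics. The measure $\bbP_n$ is a canonical
ensemble: it is obtained from independent Poisson cycle counts by conditioning
their total size $T$ to be $n$. When there are many cycles, distorting their
profile has a cost that is exponential in their number. So it is enough to
know that $\log(1/\bbP(T=n))$ is much smaller than the number of cycles. For
diverging parameters this follows from Chebyshev's inequality, because a
single extra cycle can make up any missing size. The finite cycles are handled
separately, directly from the recursion for $h_n$.

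Several ingredients are borrowed. The conditioning relation, and the idea of
overpowering it by an exponential bound, are in \cite{AT}; see \cite{Yak,DP}
for their use on partitions. Yakubovich \cite{Yak} remarks that the local
limit theorem he uses is stronger than necessary. Inequality \eqref{entropy}
below is a form of the relative entropy method for the equivalence of
ensembles \cite{Csi,GSS}. Concentration has been used before to bound
coefficients from below \cite{Odl,Wil}. The ratio limit in Lemma
\ref{lem ratio} is a theorem of Bell and Burris \cite{BB}, which we reprove in
a few lines. Sections \ref{sec A} and \ref{sec E} condense arguments of
\cite{EU,BUV}, and the stick-breaking step of Section \ref{sec D} is that of
\cite{EU}. Our contribution is to combine Proposition \ref{prop compare} with
the elementary bounds of Lemma \ref{lem hit} and Section \ref{sec F}, and to
use Lemma \ref{lem ratio} in place of a Tauberian theorem.

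None of the cited results is assumed. The hypotheses of Theorems \ref{thm B}
and \ref{thm C} are weaker than in \cite{EU}, and the conclusion of Theorem
\ref{thm F} is sharper. We do not recover the asymptotics of $h_n$, nor the
finer results of \cite{EG,MNZ,DM,SZ}.

\section{Generalities}

\subsection{Basic identities and finite cycles}

Put $h_0=1$, $h_m=0$ for $m<0$, and
$I_\mu(z)=\sum_{j\ge1}j^\mu\theta_jz^j$. In every regime $\theta_n>0$ for
large $n$, so that $h_n\ge\theta_n/n>0$. There are $n!/\prod_jj^{k_j}k_j!$
permutations with $k_j$ cycles of length $j$ for each $j$. Hence
\begin{equation}\label{type}
\bbP_n(R_j=k_j\text{ for all }j)
=\frac1{h_n}\prod_j\frac{(\theta_j/j)^{k_j}}{k_j!}
\qquad\text{if }\sum_jjk_j=n.
\end{equation}
Summing over $(k_j)$ gives $\sum_nh_nz^n=\exp I_{-1}(z)$, and differentiating
this formal series gives
\begin{equation}\label{rec}
nh_n=\sum_{j=1}^n\theta_jh_{n-j}.
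\end{equation}
Let $m_1,m_2,\dots$ be nonnegative integers, finitely many of them nonzero.
Shifting $k_j$ by $m_j$ in \eqref{type} yields the factorial moments
\begin{equation}\label{moments}
\bbE_n\prod_jR_j(R_j-1)\cdots(R_j-m_j+1)
=\frac{h_{n-\sum_jjm_j}}{h_n}\prod_j\Bigl(\frac{\theta_j}j\Bigr)^{m_j}.
\end{equation}
All indices play the same role, so
\begin{equation}\label{L1}
\bbP_n(L_1=j)=\frac jn\,\bbE_nR_j=\frac{\theta_jh_{n-j}}{nh_n}.
\end{equation}
Finally, the weight is a product over cycles. Given $L_1=j$, the cycles that
avoid 1 therefore form, after relabeling, a permutation with law
$\bbP_{n-j}$.

\begin{lemma}\label{lem ratio}
Suppose that $\theta_{j+1}\approx\theta_j$. Then
$\sum_{j=0}^nw_jh_{n-j}\approx nh_n$ for every sequence
$w_j\approx\theta_j$. Moreover $h_{n+1}\approx h_n$, and the finite cycles
are Poisson.
\end{lemma}

\begin{proof}
Replace the finitely many zeros of $(\theta_j)$ by 1, call the result
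$(\tilde\theta_j)$, and let $g_n=\sum_{j=1}^n\tilde\theta_jh_{n-j}$. We have
$nh_n\le g_n$ by \eqref{rec}, and $g_{n-1}\le Cg_n$ with
$C=\sup_j\tilde\theta_j/\tilde\theta_{j+1}<\infty$. Thus, for fixed $j\ge0$,
\[
h_{n-j}\le\frac{C^jg_n}{n-j}=o(g_n).
\]
Any fixed number of initial terms is then negligible, and
$\sum_jw_jh_{n-j}\approx g_n$ whenever $w_j\approx\theta_j$. By \eqref{rec},
the choices $w_j=\theta_j$ (with $w_0=0$) and $w_j=\theta_{j+1}$ give
$nh_n\approx g_n\approx(n+1)h_{n+1}$. Consequently the moments
\eqref{moments} converge to those of independent Poisson variables, and the
method of moments applies.
\end{proof}

\subsection{Comparison with independent cycles}

Let $r>0$ satisfy $I_{-1}(r)<\infty$. Let $Z_1,Z_2,\dots$ be independent
Poisson variables with means $\lambda_j=\theta_jr^j/j$, and let
$T=\sum_jjZ_j$. Comparing with \eqref{type}, we see that
\begin{equation}\label{cond}
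\bbP(T=m)=h_mr^m\e^{-I_{-1}(r)},
\quad\text{and $(Z_j)$ given $T=m$ has the law of $(R_j)$ under $\bbP_m$.}
\end{equation}
When $I_1(r)<\infty$, the variable $T$ has mean $I_0(r)$ and variance
$I_1(r)$. In this case the analogue of $L_1$ is the variable $X$ with
\begin{equation}\label{X}
\bbP(X=j)=\frac{\theta_jr^j}{I_0(r)},
\qquad\text{so that}\qquad
\bbE\,s^X=\frac{I_0(rs)}{I_0(r)}.
\end{equation}

\begin{proposition}\label{prop compare}
Let $r>0$ and $D>0$ depend on $n$, with $I_1(r)<\infty$ and
$\bbP(T=n)\ge\e^{-D}$.
\begin{itemize}
\item[(a)] If $I_0(r)\approx n$ and $DI_1(r)=o(n^2)$, the total variation
distance between the laws of $L_1$ and $X$ tends to $0$.
\item[(b)] If $A\subset\bbN$ and $\Lambda=\sum_{j\in A}\lambda_j$ satisfy
$D=o(\Lambda)$, then $\sum_{j\in A}\bbE_nR_j\approx\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f_j\le1$ with $f_j=O(j)$. By Jensen's inequality and \eqref{cond},
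\[
\exp\sum_jf_j\,\bbE_nR_j
\le\bbE\bigl(\e^{\sum_jf_jZ_j}\bigm|T=n\bigr)
\le\e^D\,\bbE\,\e^{\sum_jf_jZ_j}
=\exp\Bigl(D+\sum_j\lambda_j(\e^{f_j}-1)\Bigr).
\]
Since $\e^x\le1+x+x^2$ for all $x\le1$, we obtain
\begin{equation}\label{entropy}
\sum_jf_j\,(\bbE_nR_j-\lambda_j)\le D+\sum_jf_j^2\lambda_j.
\end{equation}
For (a), take any $A\subset\bbN$ and $f_j=-j\sqrt{D/I_1(r)}\,1_A(j)$. The
right side of \eqref{entropy} is at most $2D$, and \eqref{L1} turns the
inequality into
\[
I_0(r)\,\bbP(X\in A)-n\,\bbP_n(L_1\in A)\le2\sqrt{DI_1(r)}.
\]
Divide by $n$, and apply this to $A$ and to its complement. For (b), the two
choices $f_j=\pm\sqrt{D/\Lambda}\,1_A(j)$ give
$|\sum_{j\in A}\bbE_nR_j-\Lambda|\le2\sqrt{D\Lambda}$.
\end{proof}

For diverging parameters we choose $r$ so that the mean of $T$ is three
standard deviations below $n$.

\begin{lemma}\label{lem hit}
Suppose that $\liminf_j\theta_j>0$ and that $I_0$ has radius of convergence
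$1$. Define $r=\e^{-v}$ in $(0,1)$ by
\begin{equation}\label{choice}
I_0(r)+3\sqrt{I_1(r)}=n.
\end{equation}
Then $v\to0$, and for large $n$ we have $\bbP(T=n)\ge\e^{-D}$ with
$D=5v\sqrt{I_1(r)}+2\log n$.
\end{lemma}

\begin{proof}
The left side of \eqref{choice} increases continuously from $0$ to $\infty$ on
$[0,1)$. So $r$ is well defined, $r\to1$, and $s=\sqrt{I_1(r)}\to\infty$. By
Chebyshev's inequality, $s<n-T<5s$ with probability at least $\frac34$. Then
\eqref{rec} and \eqref{cond} give, for large $n$,
\[
n\,\bbP(T=n)=\sum_{j=1}^n\theta_jr^j\,\bbP(n-T=j)
\ge\tfrac34\,\e^{-5vs}\inf_{j>s}\theta_j\ge\frac{\e^{-5vs}}n.
\qedhere
\]
\end{proof}

\section{Parameters with super-exponential growth}\label{sec A}

In this regime a single cycle contains every index.

\begin{theorem}\label{thm A}
Let all $\theta_j$ be positive, and suppose that
$\eps_n=\sum_{j=1}^{n-1}\theta_j\theta_{n-j}/\theta_n\to0$. Then
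$\bbP_n(L_1=n)\to1$. In particular, $K\Rightarrow1$ and $R_j\Rightarrow0$.
\end{theorem}

The hypothesis holds for $\theta_j=\e^{j^\gamma}$ with $\gamma>1$, because
$n^\gamma-(n-j)^\gamma-j^\gamma\ge(1-2^{1-\gamma})\,jn^{\gamma-1}$ for
$j\le n/2$.

\begin{proof}
Let $u_n=nh_n/\theta_n$, which is $1/\bbP_n(L_1=n)$ by \eqref{L1}. The
recursion \eqref{rec} reads
\begin{equation}\label{u}
u_n=1+\sum_{j=1}^{n-1}\frac{\theta_j\theta_{n-j}}{j\,\theta_n}\,u_j.
\end{equation}
So $1\le u_n\le1+\eps_n\max_{j<n}u_j$. As $\eps_n\le\frac12$ eventually,
$(u_n)$ is bounded by induction, and then $u_n\to1$.
\end{proof}

\section{Parameters with sub-exponential growth}\label{sec B}

Let $0<\gamma<1$. As a substitute for $\e^{j^\gamma}$, the parameters used in
\cite{EU} are defined by
\begin{equation}\label{EU weights}
I_0(z)=Az(1-z)^{-c}\,\e^{a(1-z)^{-b}},\qquad
b=\tfrac\gamma{1-\gamma},\quad a=(1-\gamma)\gamma^b,\quad c=1+\tfrac b2.
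\end{equation}
The value of the constant $A>0$ plays no role for us. We treat both these
parameters and $\e^{j^\gamma}$ itself, since only the leading order of
$\log I_0$ matters. The next lemma includes $\gamma>1$ for use in Section
\ref{sec F}.

\begin{lemma}\label{lem conc}
Let $\gamma>0$, $\gamma\ne1$, and $p=\frac\gamma{\gamma-1}$. Consider the
limit $w\to0^-$ if $\gamma<1$, and $w\to+\infty$ if $\gamma>1$. Suppose that
\begin{equation}\label{growth}
\log I_0(\e^w)\approx|1-\gamma|\,(|w|/\gamma)^p.
\end{equation}
Put $r=\e^w$, $N=I_0(r)$, and $\ell=(\log N/|1-\gamma|)^{1/\gamma}$. Then
$|w|\approx\gamma\ell^{\gamma-1}$, $X/\ell\Rightarrow1$, and
$I_1(r)=O(N\ell)$.
\end{lemma}

\begin{proof}
The first claim restates \eqref{growth}, and it gives $w\ell\approx p\log N$.
Note that $N\to\infty$, and let $Y=wX/\log N$. For fixed $t>-1$, \eqref{X} and
\eqref{growth} give
\[
\bbE\,N^{tY}=\frac{I_0(\e^{(1+t)w})}{I_0(\e^w)}=N^{(1+t)^p-1+o(1)}.
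\]
By Markov's inequality,
$\bbP(t(Y-p)\ge\eps|t|)\le N^{(1+t)^p-1-pt-\eps|t|+o(1)}$. This tends to $0$
for small $t\ne0$ of either sign, so $Y\Rightarrow p$. Jensen's inequality
with $t=\pm\frac12$ shows that $\bbE Y=O(1)$. The two remaining claims follow
from $X/\ell\approx Y/p$ and $\bbE X=I_1(r)/N$.
\end{proof}

\begin{theorem}\label{thm B}
Let $0<\gamma<1$. Suppose either that the parameters are given by
\eqref{EU weights}, or that $\log\theta_j\approx j^\gamma$ and
$\theta_{j+1}\approx\theta_j$. Then
\begin{itemize}
\item[(a)] $L_1/(\log n)^{1/\gamma}\Rightarrow(1-\gamma)^{-1/\gamma}$;
\item[(b)] the finite cycles are Poisson.
\end{itemize}
\end{theorem}

\begin{proof}
We first check that in both cases
\begin{equation}\label{three}
\liminf_j\theta_j>0,\qquad\theta_{j+1}\approx\theta_j,\qquad
\log I_0(\e^{-v})\approx av^{-b}\quad\text{as }v\to0^+.
\end{equation}
For \eqref{EU weights} the third property is evident. The first holds because
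$c\ge1$, so that $(1-z)I_0(z)$ has nonnegative coefficients and
$\theta_j\ge\theta_1>0$. For the second, write
\[
\sum_{n\ge0}\theta_{n+1}z^n=A\e^a\exp\sum_{j\ge1}\frac{\theta_j^*}jz^j,
\qquad\theta_j^*=c+\frac{a\,\Gamma(j+b)}{\Gamma(b)\Gamma(j)}.
\]
Thus $\theta_{n+1}=A\e^ah_n^*$, where $h_n^*$ is the normalization for the
parameters $\theta_j^*$, and Lemma \ref{lem ratio} applies to these.

When $\log\theta_j\approx j^\gamma$, only the third property needs an
argument. We have $\max_{x>0}(x^\gamma-vx)=av^{-b}$. A single term of $I_0$,
with $j$ next to the maximizer, gives the lower bound. For the upper bound,
sum over $j$ the estimate
\[
\theta_j\e^{-vj}\le C_\eps\,\e^{(1+\eps)j^\gamma-(1-\eps)vj}\,\e^{-\eps vj}
\le C_\eps\,\e^{(1+O(\eps))av^{-b}}\,\e^{-\eps vj}.
\]

Part (b) is now Lemma \ref{lem ratio}. For (a), choose $r$ and $D$ as in Lemma
\ref{lem hit}. The last property in \eqref{three} is \eqref{growth}, so Lemma
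\ref{lem conc} gives $I_1(r)=O(N\ell)=o(N^2)$. Hence $N=I_0(r)\approx n$ by
\eqref{choice}, and $DI_1(r)=O((n\ell)^{3/2})=o(n^2)$. Proposition
\ref{prop compare} (a) transfers $X/\ell\Rightarrow1$ to $L_1$, and
$\ell\approx(\frac{\log n}{1-\gamma})^{1/\gamma}$.
\end{proof}

\section{Parameters with algebraic growth}\label{sec C}

The parameters of \cite{EU} are $\theta_j=\Gamma(j+\gamma+1)/j!$. We use only
that they are equivalent to $j^\gamma$.

\begin{theorem}\label{thm C}
Suppose that $\theta_j\approx j^\gamma$ with $\gamma>0$, and let
$a=\Gamma(\gamma+1)^{1/(\gamma+1)}$. Then
\begin{itemize}
\item[(a)] $L_1/n^{1/(\gamma+1)}$ converges in law to the Gamma distribution
with density $x^\gamma\e^{-ax}$ on $(0,\infty)$;
\item[(b)] $\bbE_nK\approx(\Gamma(\gamma)/\gamma^\gamma)^{1/(\gamma+1)}\,
n^{\gamma/(\gamma+1)}$;
\item[(c)] the finite cycles are Poisson.
\end{itemize}
\end{theorem}

\begin{proof}
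Comparing the sum with an integral, we have as $v\to0^+$
\begin{equation}\label{abel}
I_\mu(\e^{-v})\approx\Gamma(\gamma+\mu+1)\,v^{-\gamma-\mu-1},
\qquad\mu=-1,0,1.
\end{equation}
Choose $r=\e^{-v}$ and $D$ as in Lemma \ref{lem hit}. By \eqref{abel},
$\sqrt{I_1(r)}=o(I_0(r))$. So $I_0(r)\approx n$, which means that
$v\approx an^{-1/(\gamma+1)}$. Also $D=O(v^{-\gamma/2})$. Both $DI_1(r)/n^2$
and $D/I_{-1}(r)$ are then $O(v^{\gamma/2})$, and both parts of Proposition
\ref{prop compare} apply, the second with $A=\bbN$.

By \eqref{X} and \eqref{abel}, $\bbE\,\e^{-tvX}\to(1+t)^{-\gamma-1}$ for
$t\ge0$. So $vX$, and with it $vL_1$, converges to the law with density
$x^\gamma\e^{-x}/\Gamma(\gamma+1)$. This is (a). Next,
$\bbE_nK\approx I_{-1}(r)\approx\Gamma(\gamma)v^{-\gamma}$, which is (b). Part
(c) is Lemma \ref{lem ratio}.
\end{proof}

\section{Asymptotic Ewens parameters}\label{sec D}

Let $\theta>0$, and let $B_1,B_2,\dots$ be independent with the
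$\mathrm{Beta}(1,\theta)$ density $\theta(1-x)^{\theta-1}$. The numbers
$V_k=B_k\prod_{i<k}(1-B_i)$ add up to 1 almost surely. The law of their
decreasing rearrangement is the Poisson--Dirichlet distribution
$\mathrm{PD}(\theta)$.

\begin{theorem}\label{thm D}
Suppose that $\theta_j\to\theta\in(0,\infty)$. Then
\begin{itemize}
\item[(a)] the finite cycles are Poisson;
\item[(b)] $\bbE_nK\approx\theta\log n$;
\item[(c)] $L_1/n\Rightarrow B_1$, and the cycle lengths, divided by $n$ and
listed in decreasing order, converge in law to $\mathrm{PD}(\theta)$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem ratio} gives (a). With $w_j=\theta$ it also gives
$nh_n\approx\theta H_n$, where $H_n=h_0+\dots+h_n$. Therefore
$\log(H_k/H_{k-1})\approx\theta/k$. Summing over $n-j<k\le n$ we find, for
each $s<1$ and uniformly in $j\le sn$,
\begin{equation}\label{ewens}
\frac{h_{n-j}}{h_n}\approx\frac n{n-j}\,\frac{H_{n-j}}{H_n}
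\approx\Bigl(1-\frac jn\Bigr)^{\theta-1}.
\end{equation}
At most $1/s$ cycles are longer than $sn$. For small $s$, \eqref{L1} and
\eqref{ewens} show that the expected number of the others is
$(1+O(s)+o(1))\sum_{j\le sn}\theta_j/j$. Letting $n\to\infty$ and then
$s\to0$ proves (b).

The same two formulas express $\bbP_n(L_1\le sn)$ as a Riemann sum with limit
$\int_0^s\theta(1-x)^{\theta-1}\,\mathrm dx$. So $L_1/n\Rightarrow B_1$. Now
list the cycles in the order of their smallest elements. Given the first $k$
cycles, the rest has law $\bbP_m$, where $m$ is the number of indices left. By
induction on $k$, we have $m\to\infty$ in probability, and the successive
lengths divided by $n$ converge jointly to $V_1,V_2,\dots$. On probability
vectors, coordinatewise convergence is equivalent to $\ell^1$ convergence, and
decreasing rearrangement is continuous in $\ell^1$. This completes (c).
\end{proof}

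\section{Parameters with sub-exponential decay}\label{sec E}

Here one cycle contains all but a tight number of indices.

\begin{theorem}\label{thm E}
Suppose that $\theta_{j+1}\approx\theta_j$, and that
$0<\theta_j\theta_{n-j}/\theta_n\le c_j$ for $1\le j\le n/2$, where
$\sum_jc_j/j<\infty$. Then $S=\sum_j\theta_j/j$ is finite,
$\sum_{m\ge0}h_m=\e^S$, and
\[
\bbP_n(L_1=n-m)\to h_m\e^{-S}\qquad\text{for each }m\ge0.
\]
The finite cycles are Poisson, and $K-1\Rightarrow\mathrm{Poisson}(S)$.
\end{theorem}

One can take $c_j=(2/j)^\gamma$ for $\theta_j=j^{-\gamma}$, $\gamma>0$, and
$c_j=\e^{-(2-2^\gamma)j^\gamma}$ for $\theta_j=\e^{-j^\gamma}$, $0<\gamma<1$.

\begin{proof}
Letting $n\to\infty$ in the hypothesis gives $\theta_j\le c_j$. So $S<\infty$
and $\sum_mh_m=\exp I_{-1}(1)=\e^S$. In \eqref{u}, the coefficient of $u_j$
tends to $\theta_j/j$ for fixed $j$, and
\[
\sum_{J<j<n}\frac{\theta_j\theta_{n-j}}{j\,\theta_n}
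\le\sum_{j>J}\frac{c_j}j+\frac2n\sum_{i\le n/2}c_i.
\]
The last term tends to $0$ by dominated convergence. Fixing a large $J$, we
get $u_n\le C+\frac12\max_{j<n}u_j$ for large $n$, so $(u_n)$ is bounded. The
same tail bound then allows us to pass to the limit in \eqref{u} term by term:
$u_n\to1+\sum_j\theta_ju_j/j=\e^S$. By \eqref{L1} and \eqref{cond} with $r=1$,
\[
\bbP_n(L_1=n-m)=\frac{\theta_{n-m}}{\theta_n}\,\frac{h_m}{u_n}
\to h_m\e^{-S}=\bbP(T=m).
\]
Given $L_1=n-m$, the counts of the other cycles have the law of $(Z_j)$ given
$T=m$. These counts therefore converge to $(Z_j)$ in total variation. The
claims on $R_j$ and $K-1$ follow.
\end{proof}

\section{Parameters with super-exponential decay}\label{sec F}

The last regime is treated like that of Section \ref{sec B}. Lemma
\ref{lem hit} is not available, but so few cycle lengths matter that one cycle
type already gives a sufficient lower bound. Part (a) below is due to
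\cite{BUV}, and the logarithmic estimate in (b) to \cite{EU}.

\begin{theorem}\label{thm F}
Let $\theta_j=\e^{-j^\gamma}$ with $\gamma>1$. Define $r$ by $I_0(r)=n$, and
let $\ell=(\frac{\log n}{\gamma-1})^{1/\gamma}$. Then
\begin{itemize}
\item[(a)] $L_1/\ell\Rightarrow1$;
\item[(b)] for fixed $j$, $\bbE_nR_j\approx\theta_jr^j/j$, and
$\log\bbE_nR_j\approx j\gamma\ell^{\gamma-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $r=\e^w$, so that $w\to\infty$, and let
$M(w)=\max_{x>0}(wx-x^\gamma)=(\gamma-1)(w/\gamma)^{\gamma/(\gamma-1)}$. The
largest term of $I_0(\e^w)$ is at least $\e^{M(w)-w}$, and the $j$th term is
at most $\e^{M(w+1)-j}$. So \eqref{growth} holds. Lemma \ref{lem conc} gives
$w\approx\gamma\ell^{\gamma-1}$, $X/\ell\Rightarrow1$, and $I_1(r)=O(n\ell)$.
In particular, for fixed $j$, $\lambda_j=\theta_j\e^{wj}/j$ grows faster than
any power of $\ell$. By Proposition \ref{prop compare}, with $A=\{j\}$ in part
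(b), it remains to show that $D$ can be taken to be $O(\ell\log n)$, which is
$O(\ell^{1+\gamma})$.

Let $J=\lceil(w+1)^{1/(\gamma-1)}\rceil=O(\ell)$, so that
$j\lambda_j\le\e^{-j}$ for $j>J$. Put $k_j=\lfloor\lambda_j\rfloor$ for
$j\ge2$, and $k_1=n-\sum_{j\ge2}jk_j$. Since $\sum_jj\lambda_j=n$,
\[
0\le k_1-\lambda_1=\sum_{j\ge2}j(\lambda_j-k_j)\le J^2.
\]
For large $n$ we thus have $(k_j-\lambda_j)^2\le\lambda_j$ for all $j\ge1$. If
$k_j\ge1$, the bounds $k!\le\e k(k/\e)^k$ and $\log x\le x-1$ give
\[
-\log\bbP(Z_j=k_j)\le\frac{(k_j-\lambda_j)^2}{\lambda_j}+1+\log k_j
\le2+\log n.
\]
If $k_j=0$, the left side is $\lambda_j<1$, and these terms add up to at most
1 over $j>J$. Hence
\[
\bbP(T=n)\ge\prod_j\bbP(Z_j=k_j)\ge\e^{-J(2+\log n)-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} R.~Arratia, A.~D.~Barbour, S.~Tavar\'e, \emph{Logarithmic
Combinatorial Structures: a Probabilistic Approach}, European Mathematical
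Society, 2003.

\bibitem{AT} R.~Arratia, S.~Tavar\'e, Independent process approximations for
random combinatorial structures, \emph{Adv. Math.} 104 (1994), 90--154.

\bibitem{BG} A.~D.~Barbour, B.~L.~Granovsky, Random combinatorial structures:
the convergent case, \emph{J. Combin. Theory Ser. A} 109 (2005), 203--220.

\bibitem{BB} J.~P.~Bell, S.~N.~Burris, Asymptotics for logical limit laws:
when the growth of the components is in an RT class, \emph{Trans. Amer. Math.
Soc.} 355 (2003), 3777--3794.

\bibitem{BU} V.~Betz, D.~Ueltschi, Spatial random permutations with small
cycle weights, arXiv:0812.0569.

\bibitem{BUV} V.~Betz, D.~Ueltschi, Y.~Velenik, Random permutations with cycle
weights, \emph{Ann. Appl. Probab.} 21 (2011), 312--331.

\bibitem{Csi} I.~Csisz\'ar, Sanov property, generalized $I$-projection and a
conditional limit theorem, \emph{Ann. Probab.} 12 (1984), 768--793.

\bibitem{DM} S.~Dereich, P.~M\"orters, Cycle length distributions in random
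permutations with diverging cycle weights, \emph{Random Structures Algorithms}
46 (2015), 635--650.

\bibitem{DP} S.~DeSalvo, I.~Pak, Limit shapes via bijections,
arXiv:1611.06073.

\bibitem{EU} N.~M.~Ercolani, D.~Ueltschi, Cycle structure of random
permutations with cycle weights, \emph{Random Structures Algorithms} 44
(2014), 109--133; arXiv:1102.4796.

\bibitem{EG} M.~M.~Erlihson, B.~L.~Granovsky, Limit shapes of Gibbs
distributions on the set of integer partitions: the expansive case,
arXiv:math/0507343.

\bibitem{Ewe} W.~J.~Ewens, The sampling theory of selectively neutral alleles,
\emph{Theoret. Population Biol.} 3 (1972), 87--112.

\bibitem{GSS} S.~Grosskinsky, G.~M.~Sch\"utz, H.~Spohn, Condensation in the
zero range process: stationary and dynamical properties, \emph{J. Stat. Phys.}
113 (2003), 389--410.

\bibitem{Lugo} M.~Lugo, Profiles of permutations, \emph{Electron. J. Combin.}
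16 (2009), R99.

\bibitem{MNZ} K.~Maples, A.~Nikeghbali, D.~Zeindler, On the number of cycles
in a random permutation, arXiv:1203.4132.

\bibitem{Odl} A.~M.~Odlyzko, Explicit Tauberian estimates for functions with
positive coefficients, \emph{J. Comput. Appl. Math.} 41 (1992), 187--197.

\bibitem{SZ} J.~Storm, D.~Zeindler, Total variation distance and the
Erd\H{o}s--Tur\'an law for random permutations with polynomially growing cycle
weights, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016),
1614--1640.

\bibitem{Wil} M.~Wildon, A lower bound for the partition function from
Chebyshev's inequality applied to a coin flipping model for the random
partition, arXiv:1905.10590.

\bibitem{Yak} Yu.~Yakubovich, Ergodicity of multiplicative statistics,
arXiv:0901.4655.

\end{thebibliography}

\end{document}
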